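\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Parabolic pairs outside the Riley slice]
{Parabolic pairs outside the Riley slice in hyperbolic $3$-manifold groups}
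\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32, Secondary 57K10, 30F40}
\keywords{Riley slice, parabolic transformation, convex core, thrice-punctured sphere, two-bridge link}

\begin{abstract}
Let $X$ be any orientable complete hyperbolic $3$-manifold, and let $\Gamma<\pi_1(X)$ be generated by two non-commuting parabolic elements. We prove that $\Gamma$ lies in the Riley slice, or is a thrice-punctured sphere group, or has a convex core whose interior embeds in $X$, with exactly three infinite families of exceptions. This sharpens theorems of Agol and Sakai--Sakuma, and it determines all meridian pairs of hyperbolic links that lie outside the Riley slice. We also show that a two-parabolic-generator subgroup of index greater than $4$ in an arbitrary Kleinian group is geometrically finite.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

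By a theorem of Adams~\cite{Adams96}, the only hyperbolic $3$-manifolds of finite volume whose groups are generated by two parabolic elements are $2$-bridge link complements. Agol~\cite{AgolSlide} announced that, more generally, a Kleinian group generated by a parabolic pair is free, a $2$-bridge link group, or a Heckoid group, and he listed the generating pairs of the non-free groups. Proofs were given by Akiyoshi--Ohshika--Parker--Sakuma--Yoshida~\cite{AOPSY} and Aimi--Lee--Sakai--Sakuma~\cite{ALSS}. Here a \emph{parabolic pair} is an unordered pair $\{\mu_1,\mu_2\}$ of non-commuting parabolic transformations. Pairs are considered up to \emph{equivalence}, that is, up to inversion of either member and simultaneous conjugation.

Agol also showed that every non-commuting meridian pair of a hyperbolic $2$-bridge link, other than the upper and lower pairs, generates a geometrically finite free group. Sakai and Sakuma wrote out his proof \cite[Theorem~1.2]{SS} and, refining work of Boileau--Weidmann~\cite{BW}, extended the result as follows.

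\begin{theorem}[{Sakai--Sakuma~\cite[Theorem 1.3]{SS}}]
\label{thm:SS}
Let $X=\HH^3/G$ be an orientable complete hyperbolic $3$-manifold, and let $\Gamma<G$ be generated by a parabolic pair.
\begin{enumerate}
\item If $\Gamma$ is not free, then it is the group of a hyperbolic $2$-bridge link, and the pair is its upper or lower meridian pair. Either $\Gamma=G$, or else the link has two components, $[G:\Gamma]=2$, and $X$ is the complement of a rational link in the projective space $P^3$.
\item If $\Gamma$ is free and $X$ has finite volume, then $\Gamma$ is geometrically finite.
\end{enumerate}
\end{theorem}

This leaves open which free groups occur. Every parabolic pair is conjugate to
\begin{equation}
\label{eq:normal}
\mu_1(z)=z+1,\qquad \mu_2(z)=\frac{z}{\rho z+1}
\end{equation}
for some \emph{parameter} $\rho\ne0$; we write $\Gamma_\rho$ for the group it generates. The \emph{Riley slice} is the open set of those $\rho$ for which $\Gamma_\rho$ is discrete and free, with a four-times punctured sphere as conformal boundary (see Keen--Series~\cite{KS}). Its closure is the set of all discrete free parameters, by Ohshika--Miyachi~\cite{OM}. A discrete free group $\Gamma_\rho$ is of exactly one of four kinds (Proposition~\ref{prop:types}):
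\begin{itemize}
\item of \emph{Riley type}, when $\rho$ is in the Riley slice;
\item a \emph{pants group}, that is, the Fuchsian group of a thrice-punctured sphere, when $\rho=\pm4$;
\item a \emph{cusp group}, which in this paper means a non-Fuchsian geometrically finite group with a third conjugacy class of maximal parabolic subgroups;
\item \emph{degenerate}, that is, geometrically infinite.
\end{itemize}
Theorem~\ref{thm:SS} does not distinguish the first three kinds, and it excludes the fourth only when $X$ has finite volume.

The purpose of this paper is to describe, for every $X$, all the ways in which $\Gamma$ can fail to be of Riley type. We denote the convex core of $\HH^3/\Gamma$ by $C(\Gamma)$. A \emph{Whitehead manifold of order $p$} is the result of a $p/q$-surgery on one component of the Whitehead link, with the other component removed. For $p\ge2$ it has a $p$-fold cyclic cover which is the complement of a chain of $p$ circles (Definition~\ref{def:Whitehead}).

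\begin{theorem}
\label{thm:main}
Let $X=\HH^3/G$ be an orientable complete hyperbolic $3$-manifold, where $G$ need not be finitely generated, and let $\Gamma<G$ be generated by a parabolic pair. Then exactly one of the following holds.
\begin{enumerate}
\item $\Gamma$ is of Riley type.
\item $\Gamma$ is a pants group.
\item $\Gamma$ is a cusp group, and the covering $\HH^3/\Gamma\to X$ embeds $\interior C(\Gamma)$ as a complementary component of one or two disjoint, embedded, totally geodesic thrice-punctured spheres.
\item $\Gamma$ is a cusp group, $X$ is a Whitehead manifold of order $p\in\{2,3\}$, and $C(\Gamma)$ is obtained by cutting the chain cover of $X$ along a twice-punctured disk. The map $C(\Gamma)\to X$ is generically $p$-to-one.
\item $\Gamma=G$, and this group is degenerate or a $2$-bridge link group.
\item $[G:\Gamma]=2$, $\Gamma$ is the group of a two-component $2$-bridge link, and $X$ is the complement of a rational link in $P^3$.
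\end{enumerate}
Moreover, case \textup{(4)} occurs in every hyperbolic Whitehead manifold of order $2$ or $3$.
\end{theorem}

Thus, apart from cases (1) and (2), the interior of the convex core embeds in $X$, except for three infinite families in which it maps with degree $2$, $3$ and $2$, respectively. In case (2), the position of $C(\Gamma)$ in $X$ is described by a theorem of Agol~\cite{AgolPants} (Theorem~\ref{thm:Agol} below).

The assertion on geometric finiteness in Theorem~\ref{thm:SS} extends to all Kleinian groups. In the normalization \eqref{eq:normal}, the Klein four-group $J=\{z\mapsto\pm z,\ z\mapsto\pm1/(\rho z)\}$ is the stabilizer, under conjugation, of the set $\{\mu_1^{\pm1},\mu_2^{\pm1}\}$. Put $\hat\Gamma:=\Gamma J$.

\begin{theorem}
\label{thm:orbifold}
Let $G$ be any Kleinian group, possibly with torsion, and let $\Gamma<G$ be generated by a parabolic pair.
\begin{enumerate}
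\item If $\Gamma$ is geometrically infinite, then $G\le\hat\Gamma$. In particular, $\Gamma$ is geometrically finite if $[G:\Gamma]>4$, or if $G$ is torsion-free and $G\ne\Gamma$.
\item If $\Gamma$ is of Riley type or is a non-Fuchsian Heckoid group, and $[G:\Gamma]<\infty$, then $G\le\hat\Gamma$.
\end{enumerate}
\end{theorem}

The bound $4$ is sharp, because $[\hat\Gamma:\Gamma]=4$ for every degenerate $\Gamma$. For the overgroups of $2$-bridge link groups, see Reid--Walsh~\cite{RW} and Millichap--Worden~\cite{MW}. We do not obtain an analogue of the embedding assertion of Theorem~\ref{thm:main} when $G$ has torsion.

For links in $S^3$, Theorem~\ref{thm:main} becomes a topological criterion.

\begin{theorem}
\label{thm:links}
A non-commuting meridian pair of a hyperbolic link $L\subset S^3$ fails to generate a group of Riley type if and only if, up to equivalence, one of the following holds.
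\begin{enumerate}
\item $L$ is a $2$-bridge link, and the pair is the upper or lower meridian pair.
\item There are a component $K$ of $L$ and a ball $\Ball$ with $K\subset\partial\Ball$, such that $L\setminus K$ meets $\Ball$ in a trivial $2$-string tangle, $K$ separates its four endpoints into two pairs, and the pair is the canonical meridian pair of the tangle.
\item A component of $L$ bounds an immersed disk with a single clasp, disjoint from the other components, and the pair is represented by a simple arc in the domain disk joining its two punctures.
\end{enumerate}
\end{theorem}

The first of the following corollaries is the sharp form of Agol's theorem on $2$-bridge links. We write $K(r)$ for the $2$-bridge link of slope $r$.

\begin{corollary}
\label{cor:2bridge}
Let $L$ be a hyperbolic $2$-bridge link. All non-commuting meridian pairs of $L$ other than the upper and lower pairs generate groups of Riley type if and only if $L$ is neither a twist knot nor one of the links $K((2k\pm1)/4k)$, $k\ge2$.
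\end{corollary}

\begin{corollary}
\label{cor:knots}
Every parabolic pair in the group of a hyperbolic knot in $S^3$ generates a group of Riley type, except for the upper and lower meridian pairs of $2$-bridge knots and the pairs generating pants groups in twist knot groups. In particular, no hyperbolic knot group contains a cusp group.
\end{corollary}

Most of the work concerns cusp groups, whose convex cores are bounded by two totally geodesic thrice-punctured spheres. Such a group is generated by the stabilizers of two parallel vertical planes at distance less than $2$, in a suitable normalization. The key point is that, in a torsion-free Kleinian group other than the figure-eight knot group, any two such planes are at distance at least $1$ (Proposition~\ref{prop:gap}). So there is no room for a third plane between them.

Several ingredients are borrowed. We rely on Theorem~\ref{thm:SS}(1) and on Agol's theorem on immersed thrice-punctured spheres. The method of counting intersection arcs at the cusps is that of Agol~\cite{AgolPants} and Yoshida~\cite{Yoshida}; the latter also studies cusp moduli next to intersecting thrice-punctured spheres. Our use of Shimizu's inequality is an algebraic relative of the horoball arguments of Adams~\cite{Adams02}. As in~\cite{SS}, degenerate groups are approached through the covering theorem of Canary~\cite{Canary}.

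The sections are arranged as follows. Sections~\ref{sec:pants} and~\ref{sec:free} collect facts on thrice-punctured spheres and on free groups generated by parabolic pairs. Section~\ref{sec:gap} contains the distance estimate. In Section~\ref{sec:embedded} we treat cusp groups whose boundary surfaces embed in $X$, and in Section~\ref{sec:Whitehead} the remaining ones. Theorems~\ref{thm:main} and~\ref{thm:orbifold} are proved in Section~\ref{sec:proof}, and the results on links in Section~\ref{sec:links}.

\section{Thrice-punctured spheres in hyperbolic $3$-manifolds}
\label{sec:pants}

\emph{Until the end of Section~\ref{sec:Whitehead}, $G$ is a torsion-free Kleinian group and $X=\HH^3/G$.} For $t\in\CC$ put
\[
A(z)=z+4,\qquad B_0(z)=\frac{z}{1-z},\qquad B_t(z)=t+B_0(z-t),\qquad T_t=\langle A,B_t\rangle .
\]
Then $T_t$ is a pants group preserving the vertical plane $\Pi_t$ over the line $t+\RR$. It contains $B_s$ for all $s\in t+2\ZZ$, because $B_2=(AB_0)^{-1}$. Conversely, a pants group in which $A$ generates a maximal parabolic subgroup is generated by $A$ and a parabolic $B$ with $\tr(AB)=-2$ (using lifts of trace $2$), and so it equals $T_t$ for some $t$.

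\begin{lemma}
\label{lem:maximal}
Let $T<G$ be a pants group with invariant plane $\Pi$. Then $\Stab_G(\Pi)=T$, and a generator of a maximal parabolic subgroup of $T$ is not a proper power in $G$.
\end{lemma}

\begin{proof}
The group $\Stab_G(\Pi)$ acts freely on $\Pi$. The covering $\Pi/T\to\Pi/\Stab_G(\Pi)$ is finite because $\Pi/T$ has finite area, and it has degree one because $\chi(\Pi/T)=-1$. A root of a parabolic element preserving $\Pi$ also preserves $\Pi$, which gives the second assertion.
\end{proof}

We call the proper totally geodesic immersion $\Pi/T\to X$ a \emph{pants} in $X$. It is an embedding if and only if distinct $G$-translates of $\Pi$ are disjoint. A pants which is properly homotopic to an embedding is itself embedded, and isotopic to that embedding (Adams~\cite{Adams85}). The first of these assertions does not need finite volume: disjoint lifts of an embedding cannot have crossing limit circles. Each of the three ends of a pants lies in a cusp of $X$ and determines a slope there. All ends of an embedded pants in a given cusp have the same slope.

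Let $P$ and $Q$ be distinct embedded pants. For $i=1,2,3$, let $n_i$ be the sum of the geometric intersection numbers of the slope of the $i$-th end of $P$ with the slopes of the ends of $Q$ in the same cusp. (In a cusp of rank one this sum is $0$.)

\begin{lemma}[{cf.~\cite[Section 3]{Yoshida}}]
\label{lem:arcs}
The subset $P\cap Q$ of $P$ is determined by $(n_1,n_2,n_3)$, and it is empty if this triple is zero. The triple is not of the form $(n,n,0)$ with $n\ge2$.
\end{lemma}

\begin{proof}
The intersection is a properly embedded geodesic $1$-manifold. Since $P$ has no simple closed geodesic, it is a system of essential arcs, with $n_i$ ends in the $i$-th end of $P$. An arc system on a thrice-punctured sphere is determined up to isotopy by these numbers, and each arc has a unique geodesic representative. The triple $(n,n,0)$ corresponds to $n$ parallel arcs, which cannot be distinct geodesics if $n\ge2$.
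\end{proof}

\begin{definition}
\label{def:Whitehead}
Let $K$ be the Whitehead pattern in a solid torus $V$, so that $\interior V\setminus K$ is the Whitehead link complement. It bounds an immersed disk $D$ with a single clasp, and $V$ is a regular neighborhood of $D$. Let $Y$ be either $\interior V$, or a closed manifold obtained by attaching a solid torus to $V$. We call $X=Y\setminus K$ a \emph{Whitehead manifold of order} $p=|\pi_1(Y)|\in\{1,2,\dots,\infty\}$, and we call $D\cap X$ its \emph{clasped pants}.

If $p\ge2$, the universal cover of $Y$ restricts to a $p$-fold cyclic cover $X'\to X$, the \emph{chain cover}. In the universal cover of $Y$, the knot $K$ lifts to circles $K_j$ bounding embedded lifts $D_j$ of $D$, where $j\in\ZZ/p\ZZ$ (or $j\in\ZZ$), and $D_j$ is punctured by $K_{j-1}$ and $K_{j+1}$.
\end{definition}

The oriented ends of the clasped pants represent classes
\begin{equation}
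\label{eq:mml}
m,\ m,\ l
\end{equation}
in the homology of the cusp torus of $K$, where $m$ is a meridian and $l$ meets $m$ once. Indeed, in the infinite cyclic cover of $V$, the signs of the two punctures of $D_0$ are the linking numbers of $K_0$ with $K_{-1}$ and with $K_1$, and these are equal.

\begin{theorem}[{Agol~\cite[Theorem 4.1]{AgolPants}}]
\label{thm:Agol}
If $X$ contains a non-embedded pants $P$, then $X$ can be identified with a Whitehead manifold so that $P$ is properly homotopic to the clasped pants. In particular, all ends of $P$ lie in one cusp.
\end{theorem}

The theorem is quoted without a volume hypothesis in~\cite{Yoshida}. Since we use it for all $X$, we include a reduction to the case of finite volume.

\begin{proof}[Reduction to finite volume]
Let $T$ and $\Pi$ correspond to $P$, and choose $g\in G$ so that $g\Pi$ crosses $\Pi$. It suffices to show that $G_1=\langle T,g\rangle$ has finite covolume. Suppose not. Let $(N,\Ann)$ be a relative compact core of $\HH^3/G_1$~\cite{McCullough}, and let $f$ be a map of a compact pair of pants into $(N,\Ann)$ representing $T$. It is not homotopic, as a map of pairs, to an embedding.

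By Thurston's uniformization theorem followed by pinching (see \cite[Theorem~3.4 and its proof]{KMS}), $\interior N$ has a geometrically finite structure whose parabolic locus contains $\Ann$ and whose conformal boundary is a non-empty union of thrice-punctured spheres. Its convex core $C$ is $3$-dimensional by Lemma~\ref{lem:maximal}, since $G_1\ne T$. The boundary of $C$ consists of an even number of totally geodesic thrice-punctured spheres, since their ends are matched by the rank one cusps.

Join these boundary components in pairs by inserting copies of a finite volume manifold which has two such boundary components and at least three torus cusps; for instance, cut the six-fold cyclic cover of $\interior V\setminus K$ along a lift of the clasped pants. We obtain an orientable hyperbolic manifold of finite volume which contains $C$ and has at least three cusps. By the finite volume case, the geodesic representative of $f$ in $C$ is embedded, a contradiction.
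\end{proof}

\section{Free Kleinian groups generated by parabolic pairs}
\label{sec:free}

The material in this section is essentially known (see \cite{MS,KS,OM}). We put it in the form that we need.

\begin{lemma}
\label{lem:large}
If $|\rho|\ge4$ and $\rho\ne\pm4$, then $\Gamma_\rho$ is of Riley type.
\end{lemma}

\begin{proof}
The isometric circles of $\mu_2^{\pm1}$ have centers $\mp1/\rho$ and radius $1/|\rho|$. They are tangent at $0$ and lie in the open strip $|\re z|<1/2$. Now apply Poincar\'e's polyhedron theorem.
\end{proof}

\begin{proposition}
\label{prop:types}
Let $\Gamma$ be a free Kleinian group generated by a parabolic pair $\{\mu_1,\mu_2\}$, and let $(H,\Ann)$ be a relative compact core of $\HH^3/\Gamma$. Then $H$ is the exterior of a trivial $2$-string tangle with canonical meridian pair $\{\mu_1,\mu_2\}$, and the annuli $\Ann_1,\Ann_2$ around the strings are components of $\Ann$. Let $S$ be the four-holed sphere $\partial H\setminus\interior(\Ann_1\cup\Ann_2)$. Then one of the following holds.
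\begin{enumerate}
\item $\Ann=\Ann_1\cup\Ann_2$. Every parabolic element of $\Gamma$ is conjugate to a power of $\mu_1$ or $\mu_2$, the non-cuspidal part of $\HH^3/\Gamma$ has one end, and $\Gamma$ is of Riley type or degenerate.
\item $\Ann$ has one more component, whose core $\alpha$ divides $S$ into two pairs of pants. Either $\Gamma$ is a pants group and $\rho=\pm4$, or $\Gamma$ is a cusp group and $|\rho|<4$. In the latter case $C(\Gamma)\cong H\setminus\Ann$ has finite volume and totally geodesic boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
The core $H$ is a handlebody of genus two. The pair $\{\mu_1,\mu_2\}$ is a free basis, so its members are represented by the cores of distinct components $\Ann_1,\Ann_2$ of $\Ann$. By the standard transversality argument, the splitting $\langle\mu_1\rangle*\langle\mu_2\rangle$ yields an essential disk in $H$ disjoint from $\Ann_1\cup\Ann_2$. Since $\mu_1$ and $\mu_2$ form a basis of $H_1(H)$, this disk cuts $H$ into two solid tori, each containing one $\Ann_i$ as a longitudinal annulus. This gives the tangle. Its canonical pair is a basis consisting of conjugates of $\mu_1^{\pm1}$ and $\mu_2^{\pm1}$, and hence it is equivalent to $\{\mu_1,\mu_2\}$.

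The cores of the other components of $\Ann$ are disjoint, non-parallel, essential, non-peripheral curves in $S$, so there is at most one. If there is none, we have (1), and the type of $\Gamma$ depends on whether the end facing $S$ is geometrically finite.

Otherwise both ends face thrice-punctured spheres, so $\Gamma$ is geometrically finite and the boundary of its convex core is totally geodesic. If the core is $2$-dimensional, then $\Gamma$ is a pants group by Lemma~\ref{lem:maximal}, and $\rho$ is real. Since the elements $\mu_1\mu_2^{\pm1}$, of traces $2\pm\rho$, are not elliptic, Lemma~\ref{lem:large} gives $\rho=\pm4$. If the core is $3$-dimensional, the same lemma gives $|\rho|<4$.
\end{proof}

Let $\Gamma$ be a cusp group, and let $P_1,P_2$ be the components of $\partial C(\Gamma)$. If $\Gamma<G$, we also regard them as pants in $X$. The cusp of $\alpha$ joins an end of $P_1$ to an end of $P_2$. There are two possibilities for the other cusps. We say that $\Gamma$ is of \emph{theta type} if each of them also joins $P_1$ to $P_2$, and of \emph{handcuff type} if, after renumbering, the cusp of $\mu_i$ joins two ends of $P_i$ for $i=1,2$.

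The following normal form is that of the Maskit embedding for the four-times punctured sphere (cf.~\cite{Kra}).

\begin{lemma}
\label{lem:width}
{\rm(1)} If $|\im\xi|\ge2$, then $\langle A,B_0,B_\xi\rangle$ is free of rank $3$, and $B_0$ and $z\mapsto z+\xi$ generate a free group of rank $2$.

{\rm(2)} Normalize a cusp group $\Gamma$ so that $A$ represents $\alpha$ and $\Pi_0$ is a lift of $P_1$. Then there is $\xi$ with $0<|\im\xi|<2$ such that $\Pi_\xi$ is a lift of $P_2$ and $\Gamma=\langle T_0,T_\xi\rangle$.
\end{lemma}

\begin{proof}
(1) Let $E_t$ be the union of the open unit disks centered at $t\pm1$. For $n\ne0$, $B_t^n$ maps the complement of $\overline{E_t}$ into $E_t$. The sets $E_{4n}$ and $E_{\xi+4n}$ $(n\in\ZZ)$ are pairwise disjoint, so the ping-pong lemma applies to $E_0$, $E_\xi$ and $\bigcup_{n\ne0}A^n(E_0\cup E_\xi)$. For the second group, use $E_0$ and $\bigcup_{n\ne0}E_{n\xi}$.

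(2) The two boundary planes of the convex hull that pass through $\infty$ are distinct, and their stabilizers are $T_0$ and $T_\xi$ for some $\xi$. By van Kampen's theorem these generate the image of $\pi_1(S)$ in $\pi_1(H)$, which is all of $\Gamma$. Since $\Gamma$ has rank $2$, (1) gives $|\im\xi|<2$.
\end{proof}

\section{The distance between parallel planes}
\label{sec:gap}

Put $\omega=e^{\pi i/3}$. By Riley~\cite{Riley75}, the parameters $\pm\omega,\pm\bar\omega$ give the figure-eight knot group. This group is contained in $\PSL(2,\ZZ[\omega])$, and its stabilizer of $\infty$ consists of the translations by $\ZZ+2\sqrt3\,i\ZZ$.

\begin{proposition}
\label{prop:gap}
If $G$ contains $T_\eta$ and $T_{\eta'}$ with $0<|\im(\eta-\eta')|<1$, then $X$ is the figure-eight knot complement.
\end{proposition}

\begin{proof}
After a translation the two groups are $T_0$ and $T_\xi$. Using $T_\xi=T_{\xi+2}$ and conjugation by $z\mapsto-z$ and $z\mapsto\bar z$, we may assume
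\[
0\le\re\xi\le1,\qquad 0<\im\xi<1 .
\]
For a non-zero $v\in\CC^2$ let $U_v(x)=x+\det(v,x)v$. This is a parabolic element of $\SL(2,\CC)$, and $gU_vg^{-1}=U_{gv}$. So the set $\mathcal V$ of those $v$ for which $U_v$ represents an element of $G$ is $G$-invariant. If $\det(v,w)\ne0$, then $\{U_v,U_w\}$ is a parabolic pair with parameter $-\det(v,w)^2$. Shimizu's inequality~\cite{Shimizu} says that $|\rho|\ge1$ when $\Gamma_\rho$ is discrete. Hence $\det(v,w)$ is zero or has modulus at least $1$ for all $v,w\in\mathcal V$.

For $v_t=(t,1)$ we have $U_{v_t}=B_t$ and $\det(v_s,v_t)=s-t$. Thus $\mathcal V$ contains $v_0$, $v_2$, $v_\xi$ and
\begin{gather*}
B_\xi v_2=v_2+(\xi-2)v_\xi,\\
B_\xi B_0^{-1}v_\xi=(1+\xi^2)v_\xi+\xi v_0,\qquad
B_0^{-1}B_\xi v_0=\xi v_\xi+(1+\xi^2)v_0 .
\end{gather*}
Take the determinants of $(v_\xi,v_0)$, of $(B_\xi v_2,v_0)$ and of the last two vectors. We find that each of
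\begin{equation}
\label{eq:three}
\xi,\qquad (\xi-1)^2+1,\qquad F(\xi):=\xi(\xi^4+\xi^2+1)
\end{equation}
is zero or has modulus at least $1$. In particular $|\xi|\ge1$. We show that $\xi=\omega$.

\smallskip
Case I. $\arg\xi\le\pi/3$. Then $\xi$ lies in the convex quadrilateral with vertices $1$, $1+i$, $1/\sqrt3+i$, $\omega$. So $u=\xi-1$ lies in the quadrilateral with vertices $0$, $i$, $i-c$, $\omega^2$, where $c=1-1/\sqrt3$. The set $\{|u^2+1|\le1,\ \im u\ge0\}$ is a lobe of a lemniscate of Bernoulli, and it is strictly convex. The points $0$ and $\omega^2$ are on its boundary. The points $i$ and $i-c$ are in its interior, since $|(i-c)^2+1|^2=c^4+4c^2<1$. Hence $|u^2+1|<1$ unless $u\in\{0,\omega^2\}$. By \eqref{eq:three}, $u\in\{0,\omega^2,i\}$. Since $0<\im u<1$, we get $u=\omega^2$, that is, $\xi=\omega$.

\smallskip
Case II. $\arg\xi\ge\pi/3$. Then $\xi$ lies in the compact set
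\[
R=\{z \mid |z|\ge1,\ \im z\le1,\ \pi/3\le\arg z\le\pi/2\}.
\]
We estimate $F$ on the three sides of $R$. If $z=e^{i\theta}$ with $\pi/3\le\theta\le\pi/2$, then $|F(z)|=|1+2\cos2\theta|\le1$, with equality only at $z=i$. If $z=r\omega$ with $1\le r\le2/\sqrt3$, then
\[
|F(z)|^2=r^2(r^2-1)^2(r^4+r^2+1)\le\tfrac43\cdot\tfrac19\cdot\tfrac{37}9<1 .
\]
If $z=s+i$ and $y=s^2\le1/3$, then $y^3+6y^2+11y<5$, and so
\[
|F(z)|^2=(1+y)(1-6y+11y^2+6y^3+y^4)\le(1+y)(1-y).
\]
By the maximum principle, $|F|<1$ on $R\setminus\{i\}$. So $F(\xi)=0$ by \eqref{eq:three}, and again $\xi=\omega$.

\smallskip
Therefore $\{B_0,B_\xi\}$ has parameter $-\omega^2=\bar\omega$ and generates the figure-eight knot group. By Theorem~\ref{thm:SS}(1), this group is $G$.
\end{proof}

The exception in the proposition is harmless, for the following reason.

\begin{lemma}
\label{lem:eight}
The figure-eight knot group contains no cusp group.
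\end{lemma}

\begin{proof}
Suppose that $\{\mu_1,\mu_2\}$ generates a cusp group $\Gamma$ in the figure-eight knot group $G$. As there is only one cusp, we may assume that $\mu_1$ is the translation by $t$, and that $\mu_2$ is conjugate to the translation by $t'$ by an element of $G$ with lower left entry $c\ne0$. The parameter is then $\rho=-tt'c^2\in\ZZ[\omega]$.

The group of $P_1$ is generated by two elements $x,y$, each conjugate in $\Gamma$ to some $\mu_i^{\pm1}$, whose lifts of trace $2$ satisfy $\tr(xy)=-2$. On the other hand, every word in the matrices of \eqref{eq:normal} has trace congruent to $2$ modulo $\rho\ZZ[\rho]$. So $\rho$ divides $4$ in $\ZZ[\omega]$. Since $2$ is prime in this ring and $|\rho|<4$, we have $|\rho|\in\{1,2\}$.

It follows that $|t|,|t'|\le2$, so that $t,t'\in\ZZ$. Each $\mu_i$ generates a maximal parabolic subgroup of a pants group, so $t,t'=\pm1$ by Lemma~\ref{lem:maximal}. Thus $|\rho|=|c|^2$. As $2$ is not a norm from $\ZZ[\omega]$, $\rho$ is a unit. Then $\Gamma$ is conjugate to $\PSL(2,\ZZ)$ or to the figure-eight knot group, and neither is free.
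\end{proof}

\section{Cusp groups with embedded boundary}
\label{sec:embedded}

\begin{proposition}
\label{prop:embedded}
Let $\Gamma<G$ be a cusp group, and assume that each of $P_1$ and $P_2$ is embedded in $X$. Then their images are disjoint or equal, and $\interior C(\Gamma)$ is mapped isometrically onto a component of $X\setminus(P_1\cup P_2)$.
\end{proposition}

\begin{proof}
Suppose first that the images are different, and consider the triple of Lemma~\ref{lem:arcs} for $(P,Q)=(P_1,P_2)$. If a cusp of $C(\Gamma)$ joins $P_1$ to $P_2$, then both pants have the same slope in the corresponding cusp of $X$. Hence every end of $P_1$ in that cusp of $X$ contributes $0$.

For theta type, the triple is therefore zero. For handcuff type, the two ends of $P_1$ corresponding to $\mu_1$ lie in one cusp of $X$, so the triple is $(n,n,0)$. If $n>0$, then this cusp does not contain the ends corresponding to $\alpha$, and so it contains both ends of $P_2$ corresponding to $\mu_2$. Then $n\ge2$, contrary to Lemma~\ref{lem:arcs}. This proves the first assertion.

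Let $\tilde C\subset\HH^3$ be the convex hull of the limit set of $\Gamma$, and let $\mathcal P$ be the set of $G$-translates of the boundary planes of $\tilde C$. By the first assertion, $\mathcal P$ is a locally finite family of pairwise disjoint planes. Normalize $\Gamma$ as in Lemma~\ref{lem:width}(2), and let $\Sigma$ be the open slab between $\Pi_0$ and $\Pi_\xi$.

We claim that no vertical plane of $\mathcal P$ meets $\Sigma$. Such a plane would be parallel to $\Pi_0$, and so invariant under $A$. By Lemma~\ref{lem:maximal}, its stabilizer would be a pants group in which $A$ is primitive, that is, a group $T_\eta$, with $\im\eta$ strictly between $0$ and $\im\xi$. Since $|\im\xi|<2$, one of $|\im\eta|$ and $|\im(\xi-\eta)|$ would be less than $1$. This contradicts Proposition~\ref{prop:gap} and Lemma~\ref{lem:eight}.

Any other plane of $\mathcal P$ meeting $\Sigma$ is a hemisphere contained in $\Sigma$, of radius less than $1$. So the part of $\Sigma$ above height $1$ lies in a single component $O$ of $\HH^3\setminus\bigcup\mathcal P$, and $O$ is adjacent to both $\Pi_0$ and $\Pi_\xi$. The group $T_0$ preserves $\mathcal P$, the plane $\Pi_0$ and each side of it, so it preserves $O$. The same holds for $T_\xi$. Hence $\Gamma=\langle T_0,T_\xi\rangle$ preserves the closed convex set $\overline O$, and therefore $\tilde C\subset\overline O$. Since $O$ is connected and disjoint from $\partial\tilde C$, we conclude that $O=\interior\tilde C$.

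The component $O/\Stab_G(O)$ of $X\setminus(P_1\cup P_2)$ is thus covered by $\interior C(\Gamma)$. The covering is finite because $C(\Gamma)$ has finite volume, and it has degree one because $\chi(C(\Gamma))=-1$.
\end{proof}

\section{Cusp groups in Whitehead manifolds}
\label{sec:Whitehead}

We first construct the exceptional families. For a hyperbolic Whitehead manifold of order $p\ge2$, we also write $D_j$ for the totally geodesic pants in the chain cover $X'$ determined by the disk $D_j$. The only end of $D_0$ in the cusp of $K_0$ has slope $l$, so $D_0$ is non-separating.

\begin{proposition}
\label{prop:examples}
Let $X$ be a hyperbolic Whitehead manifold of order $p\in\{2,3\}$. Then $X'$ cut along $D_0$ is the convex core of a cusp group, and its map to $X$ is generically $p$-to-one.
\end{proposition}

\begin{proof}
The universal cover of $Y$ is $S^3$. The preimage $\tilde V$ of $V$ is a regular neighborhood of $\bigcup_jD_j$, and it is an unknotted solid torus, because its complement is a solid torus. Let $N$ be a regular neighborhood of the disk $D_0$, let $\Ball=S^3\setminus\interior N$, and let $\tau$ be the part of the chain in $\Ball$.

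Then $\tilde V=N\cup h$, where $h\subset\Ball$ is a $1$-handle containing $\tau$. Since $\tilde V$ is unknotted, so is $h$ in $\Ball$, and hence $(\Ball,\tau)\cong(h,\tau)$. If $p=2$, then $\tau$ consists of two opposite sides of the band $D_1\cap h$. If $p=3$, it consists of two hooks forming the clasp between $D_1$ and $D_2$. In both cases $(\Ball,\tau)$ is a trivial $2$-string tangle.

So $\pi_1(X'\setminus D_0)$ is freely generated by two meridians. The manifold obtained by cutting $X'$ along $D_0$ has finite volume and is bounded by two totally geodesic pants. It is therefore the convex core of this group, which is a cusp group by Proposition~\ref{prop:types}. The last assertion holds because $X'\to X$ has degree $p$.
\end{proof}

By Thurston's Dehn surgery theorem, there are infinitely many hyperbolic Whitehead manifolds of each of the orders $2$ and $3$. To show that there are no further exceptions, we need a fact about twist knots, whose complements are the Whitehead manifolds of order $1$.

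\begin{lemma}
\label{lem:twist}
Let $G$ be the group of a hyperbolic twist knot, and let $\{a,b\}$ be the meridian pair represented by the double arc of the clasp. Then
\[
G=\langle a,b\rangle=\langle b,aba^{-1}\rangle=\langle b,a^{-1}ba\rangle,
\]
and the parameter of $\{a,b\}$ is an algebraic integer.
\end{lemma}

\begin{proof}
The standard diagram consists of a $2$-string braid with a hook at each end, the two hooks forming the clasp. We may take $a$ and $b$ to be the Wirtinger generators of the two overpasses of the clasp. The two arcs of one hook then carry $b$ and $b'=a^{\epsilon}ba^{-\epsilon}$, for some $\epsilon=\pm1$. Following the braid from this hook to the other expresses every Wirtinger generator as a word in $b$ and $b'$. So $G=\langle b,b'\rangle=\langle a,b\rangle$, and conjugation by $a^{-\epsilon}$ gives the remaining equality. The pair $\{a,b\}$ is the upper or lower meridian pair, so its parameter is, up to sign, a root of Riley's monic integral polynomial~\cite{Riley72}.
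\end{proof}

\begin{proposition}
\label{prop:immersed}
Let $\Gamma<G$ be a cusp group, and assume that $P_1$ or $P_2$ is not embedded in $X$. Then $X$ is a Whitehead manifold of order $2$ or $3$, and $\Gamma$ is conjugate in $G$ to $\pi_1(X'\setminus D_0)$.
\end{proposition}

\begin{proof}
We may assume that $P_1$ is not embedded. By Theorem~\ref{thm:Agol}, $X=Y\setminus K$ is a Whitehead manifold of some order $p$, and $P_1$ represents the clasped pants.

Orient $P_1\cup P_2$ as the boundary of $C(\Gamma)$. Two ends joined by a cusp of $C(\Gamma)$ then represent opposite homology classes in a cusp of $X$. No two of the classes \eqref{eq:mml} are opposite, so $\Gamma$ is of theta type. In particular, $\mu_1$, $\mu_2$ and $\alpha$ correspond to the three ends of $P_1$.

\smallskip
Case I. $p\ge2$. The peripheral subgroups of $K$ map trivially to $\pi_1(Y)$, so $\Gamma\le\pi_1(X')$. After a deck transformation, $P_1$ maps to $D_0$ in $X'$. Let $Q$ be the image of $P_2$ in $X'$. Since $\Gamma$ is of theta type, the ends of $Q$ lie in the same cusps, and have the same slopes, as those of $D_0$. None of $D_0$, $D_1$, $Q$ has all its ends in one cusp, so they are embedded by Theorem~\ref{thm:Agol}.

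In the cusp of $K_0$, the pants $D_1$ has slope $m$, whereas $D_0$ and $Q$ have slope $l$. By Lemma~\ref{lem:arcs} we have $D_1\cap Q=D_1\cap D_0$, and this set contains a ray going out that cusp. So $Q$ and $D_0$ have ends of the same slope containing a common ray, which forces $Q=D_0$.

Proposition~\ref{prop:embedded}, applied to $X'$, now identifies $\interior C(\Gamma)$ with $X'\setminus D_0$. Since $C(\Gamma)$ has no torus cusp, $D_0$ has an end in the cusp of every $K_j$. Hence $p\le3$, as required.

\smallskip
Case II. $p=1$. We derive a contradiction. Here $K$ is a twist knot, and it is not the figure-eight knot by Lemma~\ref{lem:eight}. Normalize so that $\Pi_0$ is a boundary plane of the convex hull of the limit set of $\Gamma$ which covers $P_1$, with stabilizer $T_0$, and so that $A$ corresponds to the end of slope $l$. Then $B_0$ is a meridian. Let $M(z)=z+\sigma$ be a meridian fixing $\infty$; note that $\im\sigma\ne0$.

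The geodesic from $\infty$ to $0$ projects to a simple arc in $P_1$ from the end of slope $l$ to a meridional end. Both such arcs represent the double arc of the clasp. So Lemma~\ref{lem:twist} applies with $(a,b)=(M,B_0)$. The parameter of this pair is $-\sigma$.

\smallskip
Subcase II-1. The end of slope $l$ corresponds to $\alpha$. By Lemma~\ref{lem:width}(2) and Proposition~\ref{prop:gap}, we have $\Gamma=\langle T_0,T_\xi\rangle$ with $1\le|\im\xi|<2$. The group $G$ also contains $MT_0M^{-1}=T_\sigma$, so $|\im\sigma|\ge1$ by Proposition~\ref{prop:gap}. Since $G=\langle M,B_0\rangle$ is not free, $|\im\sigma|<2$ by Lemma~\ref{lem:width}(1).

Replacing $M$ by its inverse if necessary, we may assume that $\im\sigma$ and $\im\xi$ have the same sign. Then $|\im(\xi-\sigma)|<1$, and Proposition~\ref{prop:gap} gives $\im\xi=\im\sigma$. So $T_\xi=T_\sigma$ by Lemma~\ref{lem:maximal}. Thus $\Gamma$ contains $B_0$ and $MB_0M^{-1}$, and $\Gamma=G$ by Lemma~\ref{lem:twist}. This is impossible, since $\Gamma$ is free.

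\smallskip
Subcase II-2. The end of slope $l$ corresponds to a generator, say $\mu_1$. Up to equivalence in $\Gamma$, we then have $\mu_1=A$ and $\mu_2=gB_0g^{-1}$ for some $g\in G=\langle M,B_0\rangle$. The entries of $g$ lie in $\ZZ[\sigma]$, so they are algebraic integers by Lemma~\ref{lem:twist}. If $y$ is the lower right entry of $g$, then the parameter of $\{\mu_1,\mu_2\}$ is $\rho=-4y^2$. By Proposition~\ref{prop:types}, $0<|y|<1$. Hence $y$ has a Galois conjugate $y'$ with $|y'|>1$, and $\rho'=-4y'^2$ lies in the Riley slice by Lemma~\ref{lem:large}.

Let $w$ be a word in the generators representing $\alpha$. In the free group, it is not conjugate to a power of a generator. Its trace is an integral polynomial in the parameter, which takes the value $\pm2$ at $\rho$, and hence also at $\rho'$. So $w$ is parabolic in $\Gamma_{\rho'}$, contrary to Proposition~\ref{prop:types}(1).
\end{proof}

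\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:orbifold}}
\label{sec:proof}

In this section Kleinian groups may have torsion.

\begin{proposition}
\label{prop:tree}
Let $\Gamma$ be of Riley type or degenerate. If $\Gamma$ has finite index in a Kleinian group $G$, then $G\le\hat\Gamma$.
\end{proposition}

\begin{proof}
Use the normalization \eqref{eq:normal}. By Proposition~\ref{prop:types}(1), the set of parabolic fixed points of $\Gamma$, which is also that of $G$, is $\Gamma\infty\sqcup\Gamma0$. We identify it with the vertex set of the Bass--Serre tree $\mathcal T_0$ of $\langle\mu_1\rangle*\langle\mu_2\rangle$, whose edges are the $\Gamma$-translates of $\{\infty,0\}$. We first show that $G$ preserves adjacency in $\mathcal T_0$.

The group $G$ is virtually free. The stabilizers $G_x$ of the parabolic fixed points are two-ended, they form at most two conjugacy classes, and $G_x\cap G_{x'}$ is finite for $x\ne x'$. So $G$ is hyperbolic relative to them \cite[Theorem~7.11]{Bowditch}, with the same Bowditch boundary as its finite index subgroup $\Gamma$. Such a boundary is disconnected if and only if the group splits non-trivially over a finite subgroup relative to the peripheral subgroups \cite[Proposition~10.1]{Bowditch}. Since $\Gamma$ splits in this way, so does $G$. Thus $G$ acts on a tree $\mathcal T$, without inversions or a global fixed point, so that edge stabilizers are finite and each $G_x$ fixes a vertex $\phi(x)$. This vertex is unique, so $\phi$ is $G$-equivariant.

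Having finite index, $\Gamma$ fixes no point of $\mathcal T$, so $\phi(\infty)\ne\phi(0)$. Extend $\phi$ to a map $\mathcal T_0\to\mathcal T$ sending edges to segments. This map is locally injective, because no non-trivial power of $\mu_i$ fixes an edge of $\mathcal T$. Hence it is an embedding. Its image is the union of the axes of the hyperbolic elements of $\Gamma$, and this is $G$-invariant because $\Gamma$ has finite index. The points $\phi(x)$ are exactly the branch points of the image, so $G$ preserves adjacency.

As $\Gamma$ is transitive on the edges of $\mathcal T_0$, it remains to show that an element $g\in G$ preserving $\{\infty,0\}$ lies in $J$. The neighbors of $\infty$ are the integers $n$, and those of $0$ are the points $1/(n\rho)$. If $g(z)=kz$, then $g$ permutes the integers, so $k=\pm1$. If $g(z)=k/z$, then $g$ maps the first set of neighbors onto the second, so $k\rho=\pm1$.
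\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbifold}]
(1) Non-free Kleinian groups generated by a parabolic pair are geometrically finite~\cite{AOPSY}, so $\Gamma$ is degenerate. Let $g\in G$. By Selberg's lemma, $\langle\Gamma,g\rangle$ has a torsion-free subgroup $G_0$ of finite index. Put $\Gamma_0=\Gamma\cap G_0$. The manifold $\HH^3/\Gamma_0$ is tame~\cite{AgolTame,CG}, and all ends of its non-cuspidal part are geometrically infinite by Proposition~\ref{prop:types}(1). By the covering theorem~\cite{Canary}, one of the following holds.
\begin{enumerate}
\item[(a)] The covering $\HH^3/\Gamma_0\to\HH^3/G_0$ is finite-to-one on a neighborhood of each of these ends.
\item[(b)] A finite index subgroup of $\Gamma_0$ is the fiber group of a finite volume hyperbolic $3$-manifold fibering over the circle.
\end{enumerate}
In case (b), the fiber group acts on $\mathcal T_0$ without a global fixed point and with trivial edge stabilizers, and each of its peripheral elements fixes a vertex. This is impossible, because the group of a compact surface has no free splitting relative to its boundary.

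So (a) holds. The preimage of a point in the thick part of $\HH^3/G_0$ lies in the non-cuspidal part of $\HH^3/\Gamma_0$, and therefore it is finite. Thus $\Gamma$ has finite index in $\langle\Gamma,g\rangle$, and $g\in\hat\Gamma$ by Proposition~\ref{prop:tree}. This proves $G\le\hat\Gamma$. It follows that $G=\Gamma(G\cap J)$, which gives the remaining assertions.

(2) For Riley type this is Proposition~\ref{prop:tree}. Let $\Gamma$ be a non-Fuchsian Heckoid group, with limit set $\Lambda$ and domain of discontinuity $\Omega$. Its parabolic generating pair is unique up to equivalence~\cite{ALSS}. By its construction (\cite{LS}, \cite[Section~3]{AOPSY}), $\Gamma$ lies in a Kleinian group $N_0$ generated by $\Gamma$ and symmetries of this pair, such that $\Omega/N_0$ is the orbifold $S^2(2,n,\infty)$ for some $n\ge3$. In particular $N_0\le\hat\Gamma$.

Let $N$ be the stabilizer of $\Lambda$ in $\PSL(2,\CC)$; it contains $G$ and $N_0$. The group $\Gamma$ is non-elementary and preserves no circle, so it is Zariski dense in the real simple group $\PSL(2,\CC)$. Hence the Lie algebra of the proper closed subgroup $N$ is an ideal, and $N$ is discrete.

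The covering $\Omega/N_0\to\Omega/N$ has degree $[N:N_0]$. Its target is an orientable hyperbolic orbifold with a puncture and a cone point of some order $n'\ge n$. Therefore
\[
-\chi(\Omega/N)\ge\frac12-\frac1{n'}\ge\frac12-\frac1n=-\chi(\Omega/N_0).
\]
So the degree is one, and $G\le N=N_0\le\hat\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is not free, then (5) or (6) holds by Theorem~\ref{thm:SS}(1). If $\Gamma$ is degenerate, then (5) holds by Theorem~\ref{thm:orbifold}(1). If $\Gamma$ is a cusp group, then (3) or (4) holds by Propositions~\ref{prop:embedded}, \ref{prop:examples} and~\ref{prop:immersed}. By Proposition~\ref{prop:types}, the remaining possibilities are (1) and (2). The six cases are mutually exclusive, and the last assertion is Proposition~\ref{prop:examples}.
\end{proof}

\section{Links in the $3$-sphere and the proof of Theorem~\ref{thm:links}}
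\label{sec:links}

A Whitehead manifold of finite order $p$ has first homology $\ZZ\oplus\ZZ/p\ZZ$. So case (4) of Theorem~\ref{thm:main} does not occur for link complements in $S^3$.

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $\Gamma$ be generated by the meridian pair $\{\mu_1,\mu_2\}$ in the link group $G$. In case (1), $\Gamma$ is not free. In cases (2) and (3), $\Gamma$ contains a peripheral element of integral slope. This is a parabolic element which is not conjugate in $G$ to a power of a meridian, so $\Gamma$ is not of Riley type. (It also shows that the pairs in (2) and (3) are automatically non-commuting.)

Conversely, suppose that $\Gamma$ is not of Riley type, and apply Theorem~\ref{thm:main}. Assume first that $\Gamma$ is a $2$-bridge link group of index at most $2$. Every cusp of $\HH^3/\Gamma$, and hence every cusp of $X=S^3\setminus L$, carries $\mu_1$ or $\mu_2$. So the normal subgroup $\Gamma$ contains all meridians of $L$, and $\Gamma=G$. The homeomorphism between $X$ and the $2$-bridge link complement preserves meridians, so it extends to $S^3$. Thus (1) holds.

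For the other cases we use the following observation. Let $P$ be an embedded pants in $X$ with two meridional ends. Its third end is not meridional, since no sphere meets $L$ transversely in three points. Hence this end lies on a component $K$ carrying no other end of $P$. Capping off the two meridional ends gives a compressing disk for the exterior of $K$. So the third end is a longitude, and $K$ bounds a disk punctured twice by $L\setminus K$.

Assume that $\Gamma$ is the group of a pants $P$. As $\rho=\pm4$, the pair is represented by the simple arc joining two distinct ends of $P$, and these ends are meridional. If $P$ is embedded, we thicken the disk given by the observation to a ball and obtain (2). If not, Theorem~\ref{thm:Agol} applies. The repeated slope $m$ in \eqref{eq:mml} is then the meridian of a component of $L$, and (3) holds.

Assume finally that $\Gamma$ is a cusp group, so that case (3) of Theorem~\ref{thm:main} holds. By the observation, applied to $P_1$ and $P_2$, the curve $\alpha$ is a longitude of a component $K$ which carries neither $\mu_1$ nor $\mu_2$. Truncate the cusps of $C(\Gamma)$ and push it slightly off $P_1\cup P_2$. This embeds the tangle exterior $H$ of Proposition~\ref{prop:types} in the exterior of $L$, meeting the boundary in $\Ann$. The meridional annuli $\Ann_1$ and $\Ann_2$ bound $2$-handles in the tubular neighborhood of $L$. Adding these to $H$ gives a ball which meets $L$ in a trivial tangle with canonical pair $\{\mu_1,\mu_2\}$. Since $\alpha$ is parallel to $K$, we can expand this ball until $\alpha$ becomes $K$. Thus (2) holds.
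\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
A hyperbolic knot complement $X$ contains no embedded pants. Indeed, its three ends would be parallel, with non-zero sum in the homology of the cusp, so they would be longitudes. Then $0$-surgery would produce a non-separating sphere, contrary to Gabai's theorem~\cite{Gabai}. This excludes case (3) of Theorem~\ref{thm:main}. Case (6) is excluded because the unique double cover of $X$ has one cusp.

In case (2), the pants is not embedded, so $X$ is a Whitehead manifold by Theorem~\ref{thm:Agol}, and its order is $1$ because $H_1(X)\cong\ZZ$. In case (5), $X$ is a $2$-bridge knot complement. Since a homeomorphism between complements of non-trivial knots preserves meridians~\cite{GL}, the assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2bridge}]
For knots, this follows from Corollary~\ref{cor:knots} and the fact that the two meridians of the clasped pants of a hyperbolic twist knot generate a pants group.

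Let $L=K(q/p)$ have two components. By the proof of Theorem~\ref{thm:links}, a meridian pair other than the upper and lower pairs which is not of Riley type exists if and only if a component $K$ bounds an embedded disk $\Delta$ punctured twice by the other. (If a non-embedded pants occurs, then one component is a Whitehead pattern in the solid torus complementary to the other, and a meridian disk of this solid torus serves as $\Delta$.)

Given $\Delta$, consider its preimage in the double branched cover $L(p,q)$. It is an annulus whose two boundary circles are identified with the preimage of $K$. The covering involution interchanges these circles and preserves their boundary orientations, so the preimage is a Klein bottle. By Bredon--Wood~\cite{BrW}, a lens space containing a Klein bottle is $L(4k,2k\pm1)$ for some $k$. Hence $L=K((2k\pm1)/4k)$, and $k\ge2$ by hyperbolicity.

Conversely, $(2k-1)/4k$ has the continued fraction expansion $[2,k-1,2]$. In the corresponding diagram, one component is a round circle clasped twice by the other, so it bounds a twice-punctured disk. The link $K((2k+1)/4k)$ is the mirror image.
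\end{proof}

\end{document}
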